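\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Wm}{\mathcal W^{\rm mod}}
\newcommand{\tH}{\widetilde H}\newcommand{\tR}{\widetilde R}
\newcommand{\tchi}{\widetilde\chi}\newcommand{\tth}{\widetilde\theta}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Alp}{Alp}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\rdz}{rdz}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\IBr}{IBr}
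\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\N}{N}\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Z}{Z}\DeclareMathOperator{\R}{R}
\let\eps=\epsilon \let\vhi=\varphi \let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Generic weights at all good primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Malle and Zhang introduced generic weights and matched them with Alperin's weights for simply connected simple groups at most odd good primes. We obtain such a bijection, equivariant and inducing block isomorphisms of character triples, for all connected reductive groups and all good non-defining primes, including~$2$ and the divisors of the order of the center. For this we define generic weights by means of an explicit set of Brauer characters. We also determine the exact range in which the bijection exists for the original generic weights. At bad primes we obtain a non-explicit version outside types $\ty D$ and $\ty E$.
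\end{abstract}

\maketitle

\section{Introduction}

Much of the local structure of a finite reductive group in non-defining characteristic is carried by the normalizers of $e$-tori. This principle underlies $e$-Harish-Chandra theory \cite{BMM93}, the classification of blocks \cite{CE99,KM13,KM15} and the approach to the McKay conjecture in \cite{Ma07}. The weights of Alperin \cite{Al87} are harder to fit into it, as they involve many radical subgroups.

Let $\bG$ be a connected reductive group with a Frobenius map $F$ defining an $\mathbb F_q$-structure, and let $\ell\nmid q$ be a prime. Feng, Malle and Zhang \cite{FMZ} define \emph{generic weights} of $\bG^F$ as certain characters of normalizers of $e$-tori. Their main result \cite[Thm.~6.2]{FMZ} is a blockwise equivariant bijection between generic weights and weights which induces block isomorphisms of character triples. It assumes that $\bG$ is simple and simply connected, that $\ell$ is odd, good for $\bG$ and prime to $|\Z(\bG)^F|$, and that $\ell>3$ for ${}^3\ty D_4(q)$. B.~Zhang \cite{Zh26} has applied it to the inductive blockwise Alperin weight (BAW) condition for symplectic groups. Since generic weights are defined for every prime, one would like to remove these hypotheses.

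Our main result, Theorem~\ref{thm:main}, keeps only the hypothesis that $\ell$ is good. It applies to every connected reductive group. Two changes in the definition make this possible. We use only those $e$-split Levi subgroups which can be recovered from the $\ell$-part of their center, and we take Brauer characters as cuspidal data. In type $\ty A$ the hook partitions of \cite{FMZ} give way to \emph{thick hooks}, whose Brauer characters split on restriction to $\SL_n(\pm q)$ in the same way as the weights do.

Some change is unavoidable. In Theorem~\ref{thm:range} we show that, for $\bG$ simple and simply connected, the conclusion of \cite[Thm.~6.2]{FMZ} holds for the original generic weights \emph{if and only if} $\ell$ is good and prime to $|\Z(\bG)^F|$. Thus it remains true without the restrictions on $\ell=2$ and on ${}^3\ty D_4(q)$, and it is false in all other excluded cases. The negative half uses the numerical blockwise weight conjecture, proved in the preprint \cite{OAI}. Nothing else in the paper depends on that preprint.

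At bad primes our results are weaker. The reduction to cuspidal weights (Proposition~\ref{prop:HC}) holds in all cases. If $\bG$ has only components of types $\ty A$, $\ty B$, $\ty C$, $\ty G_2$, ${}^3\ty D_4$ and $\ty F_4$, then we also obtain the bijection (Theorem~\ref{thm:bad}), but we do not identify the cuspidal Brauer characters. For the remaining types at bad primes that theorem is conditional.

The strategy of sorting weights by the center of the radical subgroup and then passing to simple components is taken from \cite{FMZ}. The condition we put on Levi subgroups is familiar from block theory \cite{CE99,KM13}. We rely on the Clifford theory of \cite{NS14,BS22,MRR}, and on the inductive BAW condition for types $\ty A$ and ${}^3\ty D_4$ \cite{FLZ23,Sch16}.

Section~\ref{sec:pre} collects the tools on character triples. In Section~\ref{sec:wei} we attach a Levi subgroup to each weight. The cuspidal Brauer characters of the simple components are treated in Section~\ref{sec:simple}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:range} concerns the original generic weights.

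\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
We follow \cite[\S2]{FMZ}. Blocks, Brauer characters and weights refer to $\ell$, and $\kk=\overline{\mathbb F}_\ell$. Stabilizers are written $A_x$ and $A_{x,y}$. The Sylow $\ell$-subgroup of an abelian group $Z$ is $Z_\ell$. The set of conjugacy classes of weights of a finite group $N$ is $\Alp(N)$. In a weight $(R,\vhi)$ we regard $\vhi\in\dz(\N_N(R)/R)$ as an ordinary or as a Brauer character of $\N_N(R)$, according to the context.

\subsection{Weights and character triples}\label{ss:triples}
Let $N\unlhd J$ with $J/N$ an $\ell$-group. Let $(R,\vhi)$ be a weight of $N$, with block idempotent $e_\vhi\in\kk[\N_N(R)/R]$. The maximal members $D$ among the $\ell$-subgroups $Q$ with
\begin{equation}\label{eq:Br}
 R\le Q\le J_{R,\vhi}\quad\text{and}\quad\Br_Q(e_\vhi)\ne0
\end{equation}
are conjugate. They satisfy $D\cap N=R$, and $DN$ is the stabilizer of the class of $(R,\vhi)$. The Dade--Glauberman--Nagao (DGN) correspondent of $\vhi$ induces to a weight $(D,\psi)$ of $J$, which is said to \emph{cover} $(R,\vhi)$. This gives a bijection from the $J$-orbits on $\Alp(N)$ to $\Alp(J)$; see \cite[\S2]{BS22}. For abelian $J/N$ one first passes to the preimage of $(J/N)_\ell$ in this way. The remaining step is ordinary Clifford theory and does not change $D$.

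We write $\geqslant_b$ for block isomorphism of ordinary or of modular character triples \cite{NS14,Sp17,MRR}. We use the following properties from \cite[\S3, \S5]{NS14}, \cite{Sp17,Sp18} and \cite[\S\S3--5]{MRR}.
\begin{enumerate}[(T1)]
\item The relation $(A,N,\theta)\geqslant_b(A',M,\vhi)$ is transitive and compatible with direct and wreath products. It passes to subgroups of $A$ containing $N$, and it depends only on the automorphisms of $N$ induced by $A$ (Butterfly theorem).
\item It lifts from a quotient by a normal subgroup in the kernel of both characters. It descends to the quotient by such a subgroup $Z\le\Z(N)$ of $\ell'$-order if $\C_{A/Z}(N/Z)=\C_A(N)/Z$.
\item Suppose it is given by projective representations $\cP,\cP'$, and let $N\le J\unlhd A$. Then $\cP\otimes\cU\mapsto\cP'\otimes\cU$ is a bijection from the irreducible characters of $J$ above $\theta$ to those of $J\cap A'$ above $\vhi$, and corresponding characters again satisfy $\geqslant_b$. The relation persists when both characters are induced as in the Clifford correspondence.
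\item Let $\vhi\in\dz(N)$ be $A$-invariant, let $J/N$ be a normal $\ell$-subgroup of $A/N$, and let $D$ be a defect group of the block of $J$ above $\vhi$. Then $(A,J,\hat\vhi)\geqslant_b(\N_A(D),\N_J(D),\hat\vhi^*)$. Here $\vhi^*$ is the DGN correspondent, and the hat denotes the unique Brauer character above.
\end{enumerate}

\begin{defn}
Let $N\unlhd A$. Let $X$ be an $A$-stable subset of $\IBr(N)$ or of $\Irr(N)$, and let $Y\subseteq\Alp(N)$. An \emph{$A$-matching} is an $A$-equivariant bijection $f\colon X\to Y$ such that
\[(A_\theta,N,\theta)\geqslant_b(A_{R,\vhi},\N_N(R),\vhi)\quad\text{for }\theta\in X,\ (R,\vhi)\in f(\theta).\]
\end{defn}

Matchings preserve blocks. If $N$ is quasi-simple with center of $\ell'$-order, then the inductive BAW condition for $N/\Z(N)$ gives an $A$-matching $\IBr(N)\to\Alp(N)$ for every $A$ \cite[Thm.~4.4]{Sp17}. The same holds for any group whose non-abelian simple sections satisfy that condition \cite[Thm.~A]{MRR}. This takes care of the few small groups of Lie type that are not quasi-simple.

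\begin{lem}\label{lem:lift}
Let $N\le J$ be normal in $A$, and let $f\colon X\to Y$ be an $A$-matching for $N$ with $X\subseteq\IBr(N)$.
\begin{enumerate}[\rm(a)]
\item There is an $A$-matching from the relatively $N$-projective members of $\IBr(J\mid X)$ onto the classes of weights $(R,\psi)$ of $J$ such that $\psi$ lies above $\vhi$ for a weight $(R,\vhi)$ in $Y$. The same holds for $X\subseteq\Irr(N)$ and the characters of relative defect zero above $X$.
\item If $J/N$ is abelian, there is an $A$-matching from $\IBr(J\mid X)$ onto the classes of weights covering members of $Y$. It sends characters above $\theta$ to weights covering $f(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue as in \cite[Prop.~4.7]{NS14}. Let $\theta$ run through representatives of the $A$-orbits on $X$, and let $(R,\vhi)\in f(\theta)$. Apply (T3) to $J_\theta$. The module $\cP\otimes\cU$ is relatively $N$-projective exactly when $\cU$ is projective over the twisted group algebra of $J_\theta/N$. This is also the condition for $\cP'\otimes\cU$ to have defect zero for $J_{R,\vhi}/R$. Inducing to $J$ and to $\N_J(R)$ proves (a). For ordinary characters one compares degrees instead.

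By (a), we may assume in (b) that $J/N$ is an $\ell$-group. Then $J_\theta$ has a unique Brauer character above $\theta$. Apply (T3), then (T4) in $A_{R,\vhi}/R$, and induce.
\end{proof}

\subsection{Characters in the same block}
Let $\theta\in\Irr(N)\cup\IBr(N)$ be $A$-invariant, with associated projective representation $\cP$. If $\theta$ is ordinary, realize $\cP$ over a valuation ring and reduce it modulo the maximal ideal. In either case we obtain a factor set $\alpha$ with values in $\kk^\times$. Also, for $x\in A$, each $N$-fixed element $z\in\kk Nx$ acts as a scalar $\omega(z)$. We write $\theta\approx\theta'$ if projective representations for $\theta$ and $\theta'$ can be chosen with the same $\alpha$ and the same $\omega$. This is an equivalence relation. For Brauer characters it means $(A,N,\theta)\geqslant_b(A,N,\theta')$, by \cite[Lemma~3.5]{MRR}.

\begin{lem}\label{lem:approx}
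Let $\theta,\theta'$ be $A$-invariant characters in a block $b$ of $N$.
\begin{enumerate}[\rm(a)]
\item If $\theta\in\Irr(N)$ and $\theta'\in\IBr(N)$ have decomposition number $1$, then $\theta\approx\theta'$.
\item Suppose that $\alpha=\alpha'$, and that $\omega=\omega'$ on $\kk J$ for some $N\le J\unlhd A$ with $A/J$ abelian. Then $\theta\approx\theta'$.
\item Let $\theta\in\Irr(N)$ and $\theta'\in\IBr(N)$ with $\theta\approx\theta'$, and let $(R,\vhi)$ be a weight with $(A,N,\theta')\geqslant_b(A_{R,\vhi},\N_N(R),\vhi)$. Suppose that $\C_A(N)$ is an $\ell'$-group and that $\theta$ extends to the preimage of a Sylow $\ell$-subgroup of $A/N$. Then $(A,N,\theta)\geqslant_b(A_{R,\vhi},\N_N(R),\vhi)$ as ordinary triples.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The reduction of $\cP$ has a composition factor whose restriction to $N$ is $\theta'$. This factor has the same $\alpha$ and $\omega$.

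(b) We use Dade's ramification group \cite{Da73}, as in \cite{KS15}. A power of $z\in(b\kk Nx)^N$ lies in the local ring $\Z(b\kk N)$. So $\omega(z)\ne0$ if and only if $z$ is invertible, if and only if $\omega'(z)\ne0$. The elements $x$ for which an invertible $z$ exists form a subgroup $A[b]$. For such $x$ we have $(b\kk Nx)^N=\Z(b\kk N)z$, whence $\omega=\nu(x)\omega'$ on this space with $\nu(x)\in\kk^\times$. As $\alpha=\alpha'$, the map $\nu$ is a linear character of $A[b]$, and it is trivial on $A[b]\cap J$. Extend it to $A/J$ and replace $\cP'$ by $\nu\cP'$.

(c) A character of defect zero extends to any overgroup in which it is invariant and the quotient is an $\ell$-group: take a character of height zero in the covering block. So both $\theta$ and $\vhi$ have projective representations whose factor sets take values of $\ell'$-order. By hypothesis we can rescale one of them by $\ell'$-roots of unity so that the reductions have equal factor sets and equal scalars on class sums. Roots of unity of $\ell'$-order are determined by their reductions. Hence the factor sets agree, as do the scalars on $\C_A(N)$. The condition on blocks involves only the reductions.
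\end{proof}

\section{Weights of finite reductive groups}\label{sec:wei}

Let $\bG$, $F$, $q$ and $\ell$ be as in the introduction. Let $e=e_\ell(q)$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$, and put $\cZ(\bG)=\Z(\bG)/\Z^\circ(\bG)$. A finite group $A\unrhd\bG^F$ is \emph{admissible} if each of its elements acts on $\bG^F$ as some bijective endomorphism of $\bG$ commuting with $F$. For instance, the group $\widetilde\bG^F\rtimes\cB$ of \cite[\S6]{FMZ}, which induces the diagonal, field and graph automorphisms, is admissible.

\subsection{Visible Levi subgroups}
In this subsection $\ell$ may be bad. For an $e$-split Levi subgroup $\bL$ put $\bT_\bL=\Z^\circ(\bL)_{\phi_e}$ and $Z_\bL=\Z(\bL)^F_\ell$.

\begin{defn}
An $e$-split Levi subgroup $\bL$ of $\bG$ is \emph{visible} if $\bL=\C_\bG^\circ(Z_\bL)$.
\end{defn}

An admissible group $A$ permutes the visible Levi subgroups. The stabilizer of $\bL$ is $A_\bL=\N_A(Z_\bL)$, and it is admissible for $\bL$.

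\begin{lem}\label{lem:vis}
\begin{enumerate}[\rm(a)]
\item If $\bL$ is visible, then $\bL^F=\C_{\bG^F}(Z_\bL)$.
\item If $\ell$ is good and $\ell\nmid|\cZ(\bG)^F|$, then all $e$-split Levi subgroups are visible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An element $g\in\C_{\bG^F}(Z_\bL)$ normalizes $\bL$. So it acts with finite order on the cocharacter lattice $Y$ of $\bT_\bL$, commuting with $F=q\tau$, where $\phi_e(\tau)=0$. Let $\ell$ be odd. Then $(\bT_\bL^F)_\ell\cong Y'/\ell^cY'$ for some $c\ge1$ and one eigenspace $Y'$ of $\tau$ on $Y\otimes\mathbb Z_\ell$. By Minkowski's lemma $g$ is trivial on $Y'$. Every non-zero $\tau$-stable subspace of $Y\otimes\mathbb Q$ has all primitive $e$-th roots of unity as eigenvalues, so $g$ is trivial on $Y$. If $\ell=2$, then $(\bT_\bL^F)_2\cong Y/2^cY$ with $c\ge2$, and the lemma applies directly. Thus $g\in\C_\bG(\bT_\bL)=\bL$.

(b) As $\ell$ is good, $\bM=\C_\bG^\circ(Z_\bL)\supseteq\bL$ is a Levi subgroup. The group $\cZ(\bM)$ is a quotient of $\cZ(\bG)$, so $H^1(F,\Z(\bM))$ has $\ell'$-order. Since $Z_\bL\le\Z(\bM)$, it follows that $(\Z(\bL)/\Z(\bM))^F$ is an $\ell'$-group. Hence $\bT_\bL\le\Z(\bM)$ and $\bM=\bL$.
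\end{proof}

For an $\ell$-subgroup $R$ of $\bG^F$ containing $Z_\bG$, let $\cL(R)$ be the set of visible $\bL$ with $Z_\bL\le\Z(R)$. Let $\bL(R)$ be the intersection of its members.

\begin{lem}\label{lem:supp}
\begin{enumerate}[\rm(a)]
\item $\bL(R)$ is visible, contains $R$ and is stable under $\N_A(R)$.
\item Let $R$ be radical. If $\bL$ is visible, contains $R$ and is normalized by $\N_{\bG^F}(R)$, then $\bL\in\cL(R)$. In particular $\bL(R)\in\cL(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:vis}(a), every member of $\cL(R)$ contains $R$. Let $\bL,\bL'\in\cL(R)$. Then $\bT_\bL$ centralizes $Z_{\bL'}\le R\le\bL$, so $\bT_\bL\le\bL'$. Thus the tori $\bT_\bL$ commute and generate an $e$-torus with centralizer $\bL(R)$. All the groups $Z_\bL$ lie in $Z_{\bL(R)}$, so $\bL(R)$ is visible. This proves (a). In (b), $Z_\bL$ is a normal $\ell$-subgroup of $\N_{\bG^F}(R)$ centralizing $R$, so it lies in $\Z(R)$.
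\end{proof}

\begin{defn}
The \emph{support} of a weight $(R,\vhi)$ of $\bG^F$ is $\bL(R)$. The weight is \emph{cuspidal} if its support is $\bG$.
\end{defn}

\begin{prop}\label{prop:HC}
Let $\bL$ be visible. The weights of $\bG^F$ with support $\bL$ are exactly the weights $(R,\psi)$ of $\N_{\bG^F}(\bL)$ for which $\psi$ lies above the character of a cuspidal weight $(R,\vhi)$ of $\bL^F$. For these, $\N_A(R)\le A_\bL$.
\end{prop}

\begin{proof}
An $e$-split Levi subgroup $\bM\le\bL$ has $Z_\bL\le Z_\bM$. So it is visible in $\bL$ if and only if it is visible in $\bG$.

Let $(R,\psi)$ have support $\bL$. Then $\N_A(R)\le A_\bL$ and $\N_{\bL^F}(R)\unlhd\N_{\bG^F}(R)$. Hence the constituents of $\psi$ on $\N_{\bL^F}(R)$ define weights of $\bL^F$, and these are cuspidal by the first remark.

Conversely, let $(R,\vhi)$ be a cuspidal weight of $\bL^F$. Then $Z_\bL\le\Z(R)$, so the group $\bL(R)$, computed in $\bG$, lies in $\bL$. It equals $\bL$ by Lemma~\ref{lem:supp}(b), applied in $\bL$. Thus $\N_A(R)\le A_\bL$, and the weights of $\N_{\bG^F}(\bL)$ with subgroup $R$ are weights of $\bG^F$.
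\end{proof}

\subsection{Basic subgroups}\label{ss:basic}
Let $\eps=\pm1$ and $\ell\mid q-\eps$, and let $\tR$ be the subgroup in a weight of $\GL_n(\eps q)$. We recall its structure from \cite{AF90,An92,An93,An94}; see also \cite[\S3]{FLZ21} and \cite[\S5]{FMZ}.

The natural module decomposes as $V_1\oplus\dots\oplus V_r$, and $\tR=\tR_1\times\dots\times\tR_r$ with $\tR_j$ a \emph{basic} radical subgroup on $V_j$. A basic subgroup has the form $P\wr A_{c_1}\wr\dots\wr A_{c_t}$ with $t\ge0$, where $A_c$ is elementary abelian of order $\ell^c$ and acts regularly. The group $P$ is a central product $Z\circ E_\gamma$. Here $Z$ is cyclic of order $((\eps q)^{\ell^\alpha}-1)_\ell$, and $E_\gamma$ is extraspecial of order $\ell^{2\gamma+1}$, of exponent $\ell$ for odd $\ell$, and is omitted if $\gamma=0$. If $\ell=2$ and $4\mid q+\eps$, there is also $P=S\circ E_\gamma$, with $\alpha=0$ and $S$ a semidihedral Sylow $2$-subgroup of $\GL_2(\eps q)$.

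The centralizer of $\Z(\tR_j)$ on $V_j$ is a group $\GL_*((\eps q)^{\ell^\alpha})$. Suppose the weight belongs to $\cE_\ell(\GL_n(\eps q),s)$. Then each $\tR_j$ is attached to an elementary divisor $\Gamma$ of $s$ with $(\deg\Gamma)_\ell=\ell^\alpha$, and $\dim V_j/\deg\Gamma$ is a power of $\ell$. These powers add up to the multiplicity of $\Gamma$.

The next lemma is close to the centralizer computations in \cite{FLZ21}.

\begin{lem}\label{lem:centre}
With $R=\tR\cap\SL_n(\eps q)$ we have $\C_{\tR}(R)=\Z(\tR)$.
\end{lem}

\begin{proof}
We may assume that $\tR$ is basic. It is not dihedral of order $8$. Indeed, such a subgroup has an outer automorphism induced by an element $y\in S$ that commutes with the centralizer of $\tR$. Then $\tR\langle y\rangle$ is normal in the normalizer, and $\tR$ is not radical.

Let $\tR=P$. By their eigenvalues, the elements of $E_\gamma$ have determinant $1$ unless $E_\gamma\cong D_8$. Since $Z\circ D_8=Z\circ Q_8$ if $|Z|\ge4$, we get $P=ZR$ whenever $P=Z\circ E_\gamma$. The group $S\circ E_\gamma$ equals $R$ if $\gamma\ge1$. If $P=S$, then $R$ contains the generalized quaternion subgroup of index $2$, whose centralizer in $S$ is $\Z(S)$.

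Now let $\tR=Q\wr A_{c_t}$, with $d$ base factors, and let $z\in\C_{\tR}(R)$. For $x\in Q$, the group $R$ contains the elements with entries $x,x^{-1}$ in any two positions and $1$ elsewhere. If $d\ge3$, then $z$ stabilizes all pairs of positions, so it lies in the base group. If $d=2$ and $z$ interchanges the positions, then inversion is an inner automorphism of $Q$. This forces $|Q|=2$ and $\tR\cong D_8$, which was excluded. So $z\in Q^d$, and then $z\in\Z(Q)^d$. Finally, $R$ is transitive on the positions, because a permutation matrix of determinant $-1$ can be corrected by a sign in one position. Hence $z\in\Z(\tR)$.
\end{proof}

\subsection{The support at good primes}\label{ss:comp}
Write $\bG_{\rm sc}^F=H_1\times\dots\times H_t$ with $H_i=\bH_i^{F_i}$, where $\bH_i$ is simple and simply connected and $F_i$ defines an $\mathbb F_{q_i}$-structure. We call the $H_i$ the \emph{components} of $\bG$. The image $N_0$ of $\bG_{\rm sc}^F$ in $\bG^F$ is normal with abelian quotient. Admissible groups act on $\bG_{\rm sc}^F$, which is generated by its unipotent elements. The $e$-split Levi subgroups $\bL$ of $\bG$ correspond to the tuples of $e_\ell(q_i)$-split Levi subgroups $\bL_i$ of the $\bH_i$.

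A Brauer character of $\bG^F$ determines Brauer characters of the $H_i$ by restriction. A weight $\omega=(R,\vhi)$ covers a weight of $N_0$, and so determines weights $\omega_i=(R_i,\vhi_i)$ of the $H_i$. We call these their \emph{components}. They are unique up to $\bG^F$-conjugacy.

Now let $\ell$ be good. Put $\widetilde\bH_i=\GL_n$ if $\bH_i=\SL_n$, and $\widetilde\bH_i=\bH_i$ otherwise, and let $\tH_i=\widetilde\bH_i^{F_i}$. Every $\ell$-element of $\bG^F$ acts on $\bH_i$ as an $\ell$-element of $\tH_i$. Let $\tR_i$ be the subgroup in a weight of $\tH_i$ covering $\omega_i$. The centralizer $\C_{\widetilde\bH_i}(\Z(\tR_i))$ is a Levi subgroup, since $\ell$ is good and $\bH_i$ is simply connected. Let $\widetilde\bM_i$ be the smallest $e_\ell(q_i)$-split Levi subgroup containing it. Let $\bM(\omega)$ be the Levi subgroup of $\bG$ corresponding to the groups $\bM_i=\widetilde\bM_i\cap\bH_i$.

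\begin{prop}\label{prop:support}
Let $\ell$ be good. The $\tR_i$ can be chosen so that $R$ is the set of $\ell$-elements of $\bG^F$ acting on each $\bH_i$ as an element of $\tR_i$. Then $\cL(R)$ is the set of visible Levi subgroups containing $\bM(\omega)$.
\end{prop}

\begin{proof}
Let $(R_0,\vhi_0)$ be the weight of $N_0$ covered by $\omega$. Its block algebra is the tensor product of those of the $\vhi_i$, and the Brauer construction commutes with tensor products of $\ell$-permutation modules. So an $\ell$-subgroup $Q\ge R_0$ of $\bG^F$ satisfies \eqref{eq:Br} for $(R_0,\vhi_0)$ exactly when it acts on each $\bH_i$ through some choice of $\tR_i$. Choose the $\tR_i$ accordingly for $Q=R$. The elements of $\bG^F$ acting through these groups form a central extension of an $\ell$-group. Its unique Sylow $\ell$-subgroup equals $R$, by maximality.

The group $\widetilde\bM_i$ contains $\tR_i$ and is stable under $\N_{\tH_i}(\tR_i)$. As $\tR_i$ is radical, it contains $\Z(\widetilde\bM_i)^{F_i}_\ell$. Hence $Z_{\bM(\omega)}\le R\le\bM(\omega)$, and every visible $\bL\supseteq\bM(\omega)$ lies in $\cL(R)$.

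Conversely, let $\bL\in\cL(R)$. Each $z\in Z_\bL$ acts on $\bH_i$ as some $z_i\in\tR_i$, which centralizes $\bL_i\supseteq R_i$. Then $z_i\in\Z(\tR_i)$. This is Lemma~\ref{lem:centre} if $H_i=\SL_n(\eps q_i)$ with $\ell\mid q_i-\eps$, and otherwise $\tR_i=R_i$. So $\bL=\C^\circ_\bG(Z_\bL)$ contains the image of $\C_{\bH_i}(\Z(\tR_i))$ for all $i$, whence $\bL\supseteq\bM(\omega)$.
\end{proof}

\begin{cor}\label{cor:cusp}
Let $\ell$ be good. A weight $\omega$ is cuspidal if and only if no proper visible Levi subgroup contains $\bM(\omega)$. In that case all its components are cuspidal.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{prop:support}. If $\bM_i$ lies in a proper visible Levi subgroup $\bL_i$ of $\bH_i$, then $\bL_i$ and the $\bH_j$ with $j\ne i$ define a proper visible Levi subgroup containing $\bM(\omega)$.
\end{proof}

\section{Cuspidal Brauer characters of simple groups}\label{sec:simple}

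In this section $\bH$ is simple and simply connected, $H=\bH^F$, and $\ell$ is good.

In type $\ty A$ we write $H=\SL_n(\eps q)$, with $\eps=1$ if $n=2$. We put $\tH=\GL_n(\eps q)$ and $\ell^a=(q-\eps)_\ell$, and define $K$ by $K/H=(\tH/H)_\ell$. Let $\cB$ be the abelian group generated by the field automorphisms and, if $n>2$, the graph automorphism preserving the standard pinning. It is cyclic if $\eps=-1$.

For a semisimple $\ell'$-element $s$, the characters in $\cE(\tH,s)$ are denoted $\tchi_{s,\mu}$. Here $\mu$ assigns to each elementary divisor of $s$ a partition of its multiplicity, and the trivial character has label $(n)$; see \cite[\S5.1]{FMZ}. The decomposition matrix is unitriangular, and this labels the irreducible Brauer characters as $\tth_{s,\mu}$. The labels are compatible with $\cB$ and with tensoring by linear characters of $\ell'$-order. If $\ell\mid q-\eps$, then $\cE_\ell(\tH,s)$ is a single block $B_s$. We use two further results.
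\begin{enumerate}[(A1)]
\item The $K$-orbit of a constituent of $\tth_{s,\mu}$ on $H$ has length the greatest common divisor of $\ell^a$ and all parts of the conjugate partitions $\mu'$ \cite{KT09,De17}.
\item Each $\tH$-orbit on $\IBr(H)$ contains some $\theta$ with $(\tH\rtimes\cB)_\theta=\tH_\theta\rtimes\cB_\theta$ \cite[\S8]{FLZ21}.
\end{enumerate}

Let $m$ be a power of $\ell$. The \emph{thick hooks} of $m$ are the partition $(m)$ and, for $0<j<m$, the partition with first part $m-j$ followed by $j/j_\ell$ parts equal to $j_\ell$. There are $m$ of them. For $m=4$ they are $(4)$, $(3,1)$, $(2,2)$ and $(1^4)$.

\begin{defn}\label{def:C}
The set $\cC(H)\subseteq\IBr(H)$ is defined as follows.
\begin{enumerate}[(1)]
\item Let $H=\SL_n(\eps q)$ with $\ell\mid q-\eps$, and with $4\mid q-\eps$ if $\ell=2$. Take the constituents of those $\tth_{s,\mu}$ for which either
 \begin{enumerate}[(i)]
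 \item $s$ has a single elementary divisor, its multiplicity $m$ is a power of $\ell$, and $\mu'$ is a thick hook; or
 \item $\ell^a\mid n$, and $s$ has exactly two elementary divisors, of multiplicity $1$ and of degrees $n_1,n_2$ prime to $\ell$.
 \end{enumerate}
\item Let $H=\SL_n(\eps q)$ with $\ell=2$ and $4\mid q+\eps$. Take the constituents of those $\tth_{s,\mu}$ for which all elementary divisors of $s$ have odd degree.
\item Let $H={}^3\ty D_4(q)$ and $\ell=3$. Take the Brauer characters of those blocks whose defect groups are not of the form $Z_\bL$ with $\bL$ a proper $e$-split Levi subgroup.
\item In all other cases take the Brauer characters in blocks of defect zero.
\end{enumerate}
For $\theta\in\cC(H)$ we put $\bM(\theta)=\bH$, except in case (1)(ii). There $\bM(\theta)$ is an $e$-split Levi subgroup with diagonal blocks of sizes $n_1,n_2$.
\end{defn}

The rest of this section proves the following.

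\begin{thm}\label{thm:simple}
Let $A$ be admissible for $\bH$, and put $Z=\Z(H)_\ell$. There is an $A/Z$-matching for $H/Z$ from $\cC(H)$ onto the classes of cuspidal weights. If it sends $\theta$ to $\omega$, then $\bM(\theta)$ and $\bM(\omega)$ are conjugate.
\end{thm}

\subsection{The cuspidal weights}

\begin{lem}\label{lem:list}
In the four cases of Definition~\ref{def:C}, a weight $\omega=(R,\vhi)$ of $H$ is cuspidal if and only if, respectively:
\begin{enumerate}[\rm(1)]
\item $\tR$ is basic, or $\omega$ lies below $B_s$ with $s$ as in {\rm(ii)};
\item $\omega$ lies below $B_s$, where all elementary divisors of $s$ have odd degree;
\item the defect groups of its block are not of the form $Z_\bL$ with $\bL$ proper;
\item $R=1$.
\end{enumerate}
In case {\rm(3)}, a non-cuspidal weight with support $\bL$ has $R=Z_\bL$, and the stabilizers in $\N_H(\bL)/\bL^F$ of the constituents of $\vhi$ on $\bL^F$ are $3'$-groups.
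\end{lem}

\begin{proof}
We use Corollary~\ref{cor:cusp}.

(1) The diagonal blocks of $\bM=\bM(\omega)$ are the spaces $V_j$ of \S\ref{ss:basic}, of dimensions $n_1,\dots,n_r$. We have
\[Z_\bM=\{(z_1,\dots,z_r)\mid z_j^{\ell^a}=1,\ \textstyle\prod_jz_j^{n_j}=1\}.\]
So $\bM$ fails to be visible exactly when two coordinates $z_i,z_j$ agree on $Z_\bM$. This means that, modulo $\ell^a$, $n_i\equiv-n_j$ is a unit and all other $n_h$ vanish. If this happens and $r\ge3$, then the Levi subgroup with blocks of sizes $n_h,n-n_h$ is proper and visible and contains $\bM$. Hence $\omega$ is cuspidal exactly when $r=1$, or when $r=2$, $\ell\nmid n_1n_2$ and $\ell^a\mid n$. In the second case $n_1\ne n_2$. By \S\ref{ss:basic}, this case occurs precisely for $s$ as in (ii).

(2) The $e$-split Levi subgroups of $\tH$ have the form $\prod_j\GL_{n_j}(q^2)\times\GL_{n_0}(\eps q)$. The central elements of order $4$ in the factors $\GL_{n_j}(q^2)$ lie in $H$, so all $e$-split Levi subgroups of $\bH$ are visible. Thus $\omega$ is cuspidal exactly when $\alpha=0$ for all basic factors of $\tR$.

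(4) By Lemma~\ref{lem:vis}(b), cuspidality means that $\Z^\circ(\C_\bH(\Z(R)))_{\phi_e}=1$. This is equivalent to $R=1$ by \cite[Cor.~4.16]{FMZ}.

(3) Let $\omega$ have proper support $\bL$. All components of $\bL$ are of type $\ty A_1$. By the cases already treated and Proposition~\ref{prop:support}, the cuspidal weights of $\bL^F$ are the pairs $(Z_\bL,\la)$ with $\la\in\dz(\bL^F/Z_\bL)$. The group $\N_H(\bL)_\la/\bL^F$ embeds into a dihedral group of order $12$. If its order is divisible by $3$, then it has a normal subgroup of order $3$, and no weight with subgroup $Z_\bL$ lies above $\la$. So it is a $3'$-group, and $Z_\bL$ is a defect group of the block of $\omega$. Conversely, all weights of a block with abelian defect group $Z_\bL$ have this subgroup, up to conjugacy. They are non-cuspidal, since $\bL$ is visible.
\end{proof}

\subsection{Blocks with one elementary divisor}
Keep case (1), and let $s$ have a single elementary divisor $\Gamma$, of multiplicity $m=\ell^\delta$. Let $N=H$, or let $\ell=2$ and $N=K$. All characters considered are trivial on $\Z(\tH)_\ell$. We work modulo this subgroup in $A=\tH\rtimes\cB$, without changing notation.

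Let $\kappa$ be the number of $z\in\Z(\tH)$ of $\ell'$-order with $z\Gamma=\Gamma$. The block $B_s$ covers $\kappa$ blocks of $N$ by \cite[Lemma~5.11]{FMZ}; let $b$ be one of them. For each partition $\mu$ of $m$, exactly $\kappa$ linear characters of $\tH/N$ fix $\tchi_{s,\mu}$, and exactly $\kappa$ linear Brauer characters fix $\tth_{s,\mu}$. Hence $\tchi_{s,\mu}$ has a unique constituent $\chi_\mu$ in $b$, and the constituents of $\tth_{s,\mu}$ in $b$ form a single $K$-orbit $O_\mu$. Both are stable under $A_b$, and $\IBr(b)$ is the disjoint union of the $O_\mu$.

\begin{lem}\label{lem:exchange}
\begin{enumerate}[\rm(a)]
\item If $|O_\mu|=|O_\nu|$, then $O_\mu$ and $O_\nu$ are isomorphic $A_b$-sets.
\item We have $\chi_\mu\approx\chi_\nu$ with respect to $A_b$, for all $\mu,\nu$. For $\theta\in O_\mu$ we have $\theta\approx\chi_\mu$ with respect to $A_\theta$.
\end{enumerate}
\end{lem}

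\begin{proof}
Let $J=\tH_b$, and let $\cB_0$ be the stabilizer in $\cB$ of the $\tH$-orbit of $b$. This is also the stabilizer of the $\tH$-orbit containing $O_\mu$, for any $\mu$. By (A2) each of these orbits contains a $\cB_0$-invariant character $\theta_\mu$. Replacing $b$ by a conjugate, we may assume that $A_b=J\rtimes\cB_0$.

(a) Choose $g\in\tH$, of $\ell'$-order modulo $N$, with $\theta_\mu^g\in O_\mu$. For $\sigma\in\cB_0$, the character $\theta_\mu^{g\sigma}=\theta_\mu^{g^\sigma}$ lies in $b$. So $g^{-1}g^\sigma$ is an $\ell'$-element of the cyclic group $J/N$. Such elements act trivially on the orbit $O_\mu$, whose length is a power of $\ell$. Thus $\cB_0$ fixes $\theta_\mu^g$. The stabilizer of this point in $A_b$ is therefore determined by $|O_\mu|$.

(b) The second claim follows from Lemma~\ref{lem:approx}(a). For the first, let $\hat\chi_\mu\in\Irr(J)$ be the Clifford correspondent of $\tchi_{s,\mu}$ above $\chi_\mu$. It extends $\chi_\mu$, and all the $\hat\chi_\mu$ lie in one block of $J$. For $\sigma\in\cB_0$ we have $\hat\chi_\mu^\sigma=\xi_\sigma\hat\chi_\mu$, where the linear character $\xi_\sigma$ of $J/N$ does not depend on $\mu$.

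Choose projective representations $\cP_\mu$ of $A_b$ that afford $\hat\chi_\mu$ on $J$ and satisfy $\cP_\mu(j\sigma)=\cP_\mu(j)\cP_\mu(\sigma)$. Their scalars $\omega$ agree on $\kk J$. The factor set of $\cP_\mu$ is the product of a term depending only on the $\xi_\sigma$ and a factor set $\beta_\mu$ of $\cB_0$. By Lemma~\ref{lem:approx}(b) it suffices to show that the class of $\beta_\mu$ in $H^2(\cB_0,\kk^\times)$ is independent of $\mu$. This cohomology group is trivial if $\eps=-1$ or $\ell=2$.

So let $\eps=1$ and let $\ell$ be odd. Put $d=\deg\Gamma$, and let $\widetilde\psi$ be the cuspidal character in the series $s$ of the standard Levi subgroup $\widetilde M=\GL_d(q)^m$. Its Harish-Chandra induction is $\sum_\mu f^\mu\tchi_{s,\mu}$, where the $f^\mu$ are the character degrees of $\mathfrak S_m$. On $M=\widetilde M\cap H$, the character $\widetilde\psi$ has $\kappa$ constituents, and each of them induces into a single block \cite[Thm.~2.5]{CE99}. So exactly one constituent $\psi$ gives a module $V=\R_M^H(\psi)$ in $b$, and $V$ has character $\sum_\mu f^\mu\chi_\mu$. Now $\cB_0$ stabilizes $M$, its standard parabolic subgroup and $\psi$. Hence it acts projectively on $V$, with some factor set $\beta$. On the $\chi_\mu$-isotypic part this action is $\cP_\mu\otimes\cU_\mu$, where $\cU_\mu$ has factor set $\beta/\beta_\mu$.

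The algebra $\End_H(V)$ has dimension $m!$. By Howlett--Lehrer theory \cite[\S3.1]{GM20} it is generated by the two-dimensional endomorphism algebras of the modules $\R_M^{L}(\psi)$, where $L$ is obtained from $M$ by merging two adjacent blocks. A field automorphism in $\cB_0$ stabilizes each of these subalgebras. It acts trivially on them, because the two constituents of $\R_M^L(\psi)$ have different degrees. So it acts trivially on $\End_H(V)$, and it is a scalar in $\cU_\mu$. The field automorphisms have index at most $2$ in $\cB_0$. Hence the projective image of $\cU_\mu$ is cyclic, and $\beta/\beta_\mu$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
In case (4) take $\theta\mapsto(1,\theta)$. In the other cases there is a matching $f\colon\IBr(H/Z)\to\Alp(H/Z)$, by \cite{FLZ23} and \cite{Sch16}. By Lemma~\ref{lem:list}, it restricts as required to the blocks in (1)(ii), (2) and (3).

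It remains to treat a block $b$ as in Lemma~\ref{lem:exchange}, with $N=H$. By (T1) we may use $A=\tH\rtimes\cB$. Restriction gives a bijection from $\IBr(B_s)$ to the $K$-orbits on $\IBr(b)$. Applying Lemma~\ref{lem:lift}(b) to $f$, we see that covering gives a bijection from $\Alp(B_s)$ to the $K$-orbits on $\Alp(b)$.

Consider the weights of $B_s$ with basic subgroup $\tR$. These have $\gamma+c_1+\dots+c_t=\delta$, and each choice of $(\gamma,c_1,\dots,c_t)$ gives $(\ell-1)^t$ classes \cite[\S5.3]{FMZ}. So there is one class with $\gamma=\delta$, and there are $(\ell-1)\ell^{\delta-\gamma-1}$ classes for each $\gamma<\delta$.

The corresponding $K$-orbit has length $|K:H\tR|=\ell^{\min(\gamma,a)}$. Indeed, the determinants of the cyclic factor of $P$ form the subgroup of this index, since the norm map is surjective. If $\gamma\ge1$, then $E_\gamma$ can be chosen in the special linear group, and the permutation matrices have determinant $1$.

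The number of thick hooks of $m$ whose parts have greatest common divisor $\ell^\gamma$ is also $1$ for $\gamma=\delta$, and $(\ell-1)\ell^{\delta-\gamma-1}$ for $\gamma<\delta$. Let $\cC'\subseteq\IBr(b)$ be the preimage under $f$ of the cuspidal weights. By (A1), the sets $\cC(H)\cap\IBr(b)$ and $\cC'$ contain the same number of orbits $O_\mu$ of each length. Lemma~\ref{lem:exchange}(a) gives an $A_b$-equivariant bijection between them. By Lemma~\ref{lem:exchange}(b), corresponding characters are related by $\approx$. Compose this bijection with $f$, and transport it to the $A$-conjugates of $b$.
\end{proof}

\section{Generic weights at good primes}\label{sec:main}

Let $\bG$ again be connected reductive, and let $\ell$ be good for $\bG$. Let $\bL$ be a visible Levi subgroup, with components $H_i$. Suppose that $\la\in\IBr(\bL^F)$ has components $\la_i\in\cC(H_i)$. Then the groups $\bM(\la_i)$ define an $e$-split Levi subgroup $\bM(\la)$ of $\bL$, up to conjugacy.

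\begin{defn}\label{def:W}
The set $\cC(\bL^F)$ consists of those $\la\in\IBr(\bL^F)$ whose components lie in the sets $\cC(H_i)$, and for which no proper visible Levi subgroup of $\bL$ contains $\bM(\la)$.

A \emph{modular generic weight} of $\bG^F$ is a pair $(\bL,\eta)$, where $\bL$ is visible and $\eta\in\IBr(\N_{\bG^F}(\bL))$ is relatively $\bL^F$-projective and lies above a member of $\cC(\bL^F)$. It belongs to the block $\bl(\eta)^{\bG^F}$. We write $\Wm(B)$ for the set of $\bG^F$-classes of those belonging to $B$.
\end{defn}

The induced block is defined because $\N_{\bG^F}(\bL)=\N_{\bG^F}(Z_\bL)$. If $\ell\nmid|\cZ(\bG)^F|$, then all $e$-split Levi subgroups occur, and the condition on $\bM(\la)$ just excludes components of type (1)(ii).

\begin{thm}\label{thm:main}
Let $\bG$ be connected reductive with Frobenius map $F$, let $\ell\nmid q$ be good for $\bG$, and let $A$ be admissible. For every $\ell$-block $B$ of $\bG^F$ there is an $A_B$-equivariant bijection
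\[\varOmega\colon\Wm(B)\to\Alp(B)\]
such that the image of the class of $(\bL,\eta)$ contains a weight $(R,\vhi)$ with
\begin{enumerate}[\rm(a)]
\item $\bL(R)=\bL$ and $\bl(\vhi)^{\N_{\bG^F}(\bL)}=\bl(\eta)$, and
\item $(A_{\bL,\eta},\N_{\bG^F}(\bL),\eta)\geqslant_b(A_{R,\vhi},\N_{\bG^F}(R),\vhi)$ as modular character triples.
\end{enumerate}
\end{thm}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:glue}
Let $\ell$ be arbitrary, let $\bL$ be connected reductive with components $H_i$, and let $A$ be admissible for $\bL$. Suppose that, for each $i$, we are given a matching $X_i\to Y_i$ for $H_i/\Z(H_i)_\ell$ relative to the stabilizer of $H_i$ in $A$, and that these matchings are permuted by $A$. Then there is an $A$-matching from the Brauer characters of $\bL^F$ with components in the $X_i$ onto the weights with components in the $Y_i$. It is compatible with taking components.
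\end{lem}

\begin{proof}
By (T1) the product of the given matchings is a matching for $\prod_iH_i/\Z(H_i)_\ell$, relative to the automorphisms induced by $A$. It preserves central characters. Let $Z$ be the image of $\prod_i\Z(H_i)_\ell$ in $N_0$. Then $N_0/Z$ is a quotient of the product by a central subgroup of order prime to $\ell q$. The centralizer condition in (T2) holds, because the product is generated by unipotent elements. So (T2) and (T1) give an $A/Z$-matching for $N_0/Z$. Lift it to $N_0$ by (T2), and then to $\bL^F$ by Lemma~\ref{lem:lift}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bL$ run through representatives of the $A$-orbits of visible Levi subgroups. Choose the matching of Theorem~\ref{thm:simple} for one component of $\bL$ in each $A_\bL$-orbit, and transport it to the others. Lemma~\ref{lem:glue} gives an $A_\bL$-matching $\la\mapsto\omega$ from the Brauer characters with components in the $\cC(H_i)$ onto the weights with cuspidal components. Under it, $\bM(\la)$ and $\bM(\omega)$ are conjugate. By Corollary~\ref{cor:cusp} it restricts to a matching from $\cC(\bL^F)$ onto the classes of cuspidal weights of $\bL^F$.

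Apply Lemma~\ref{lem:lift}(a) with $N=\bL^F$ and $J=\N_{\bG^F}(\bL)$. By Proposition~\ref{prop:HC} we obtain an $A_\bL$-matching from the characters $\eta$ of Definition~\ref{def:W} onto the $J$-classes of weights of $\bG^F$ with support $\bL$. For these weights $\N_A(R)\le A_\bL$. This gives (a) and (b), and blocks are preserved by transitivity of block induction. Finally, transport these bijections to the $A$-conjugates of $\bL$.
\end{proof}

\begin{rmk}
Invisible Levi subgroups must be discarded. Let $\bG^F=\SL_3(4)$, $\ell=3$ and $\bL^F\cong\GL_2(4)$, so that $Z_\bL=\Z(\bG^F)$. A character in $\dz(\bL^F/Z_\bL)$ induces to a character of degree $63$ and of central defect. The only weight in that block has central subgroup $R$, and $\N_{\bG^F}(R)$ does not normalize $\bL$. Case (1)(ii) of Definition~\ref{def:C} accounts for such weights.
\end{rmk}

\subsection{Bad primes}

\begin{thm}\label{thm:bad}
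Let $\ell\nmid q$ be any prime, and let $A$ be admissible for $\bG$. Suppose that all components of $\bG$ are of type $\ty A$, $\ty B$, $\ty C$, $\ty G_2$, ${}^3\ty D_4$ or $\ty F_4$. Then there are sets $\cC(\bL^F)\subseteq\IBr(\bL^F)$, indexed by the visible $\bL$ and permuted by $A$, for which the conclusion of Theorem~\ref{thm:main} holds. The same is true for any $\bG$ such that the non-abelian simple groups arising from the components of its visible Levi subgroups satisfy the inductive BAW condition at $\ell$.
\end{thm}

\begin{proof}
The listed types are closed under passing to components of Levi subgroups. The inductive BAW condition holds for them by \cite{FLZ23} (type $\ty A$), \cite{Zh26} (types $\ty B,\ty C$), \cite{Sch16} and the computations quoted there (types $\ty G_2,{}^3\ty D_4$), and \cite{AHL,FYZ} (type $\ty F_4$). So in both situations Lemma~\ref{lem:glue} gives an $A_\bL$-matching $\IBr(\bL^F)\to\Alp(\bL^F)$. Let $\cC(\bL^F)$ be the preimage of the cuspidal weights. The second paragraph of the proof of Theorem~\ref{thm:main} now applies, since it does not use that $\ell$ is good.
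\end{proof}

\section{The range of the original bijection}\label{sec:range}

Let $\bG$ be simple and simply connected, and let $A=\widetilde\bG^F\rtimes\cB$ be as in \cite[\S6]{FMZ}. We recall the definitions from \cite[\S3]{FMZ}. Put $E=\{d\mid\ell\text{ divides }\phi_d(q)\}$, and let $\bL$ be $e$-split. A unipotent character of $\bL^F$ is \emph{$e$-GC} if it occurs in $\R_\bM^\bL(\psi)$ for an $E$-cuspidal pair $(\bM,\psi)$ with $\Z^\circ(\bM)_{\phi_e}=\bT_\bL$. A character in $\cE(\bL^F,s)$ is \emph{$e$-JGC} if $\Z^\circ(\C^\circ_{\bL^*}(s))_{\phi_e}$ is central in $\bL^*$ and its Jordan correspondent is $e$-GC.

A \emph{generic weight} is a pair $(\bT_\bL,\eta)$ with $\eta\in\rdz(\N_{\bG^F}(\bL)\mid\la)$ for an $e$-JGC character $\la\in\cE(\bL^F,\ell')$. It belongs to the block containing the constituents of $\R_\bL^\bG(\la)$. The classes of generic weights of $B$ form the set $\cW(B)$.

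\begin{thm}\label{thm:range}
The following are equivalent for a prime $\ell\nmid q$.
\begin{enumerate}[\rm(i)]
\item $\ell$ is good for $\bG$ and does not divide $|\Z(\bG)^F|$.
\item For each block $B$ there is an $A_B$-equivariant bijection $\cW(B)\to\Alp(B)$.
\item For each block $B$ there is such a bijection, under which $(\bT,\eta)$ corresponds to a weight $(R,\vhi)$ with $\bT=\Z^\circ(\C_\bG^\circ(\Z(R)))_{\phi_e}$, $\bl(\vhi)^{\N_{\bG^F}(\bT)}=\bl(\eta)$ and
\[(A_{\bT,\eta},\N_{\bG^F}(\bT),\eta)\geqslant_b(A_{R,\vhi},\N_{\bG^F}(R),\vhi)\]
as ordinary character triples.
\end{enumerate}
\end{thm}

Clearly (iii) implies (ii). We prove the other two implications in turn.

\subsection{The proof that (i) implies (iii)}
By \cite[Thm.~6.2]{FMZ} only two families remain: $\SL_n(\eps q)$ with $n$ odd and $\ell=2$, and ${}^3\ty D_4(q)$ with $\ell=3$. In both, all $e$-split Levi subgroups are visible. By Proposition~\ref{prop:support}, the support of $(R,\vhi)$ is then the centralizer of $\Z^\circ(\C_\bG^\circ(\Z(R)))_{\phi_e}$. Also, a generic weight belongs to $\bl(\eta)^{\bG^F}$, by \cite[Thm.~2.5]{CE99} and Lemma~\ref{lem:vis}(a), as in \cite[Prop.~3.24]{FMZ}.

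In view of Lemma~\ref{lem:lift}(a) and Proposition~\ref{prop:HC}, it suffices to construct, for each $\bL$, an ordinary $A_\bL$-matching from the $e$-JGC characters in $\cE(\bL^F,\ell')$ onto the cuspidal weights of $\bL^F$.

\subsubsection*{The groups $\SL_n(\eps q)$, $n$ odd, $\ell=2$}
The Levi subgroup of $\GL_n(\eps q)$ corresponding to $\bL$ is a product of general linear and unitary groups $\tH_i$. Let $K_i\le\tH_i$ be as in Section~\ref{sec:simple}, and put $\bar K_i=K_i/\Z(\tH_i)_2$. As $n$ is odd, $\prod_i\bar K_i$ is a normal subgroup of odd index in $\bL^F/Z_\bL$.

Let $X_i$ be the set of constituents on $\bar K_i$ of the $e$-JGC characters in $\cE(\tH_i,2')$. Let $Y_i$ be the set of weights of $\bar K_i$ with $\bM_i=\bH_i$. By \cite[Lemma~3.8]{FMZ} and Corollary~\ref{cor:cusp}, the characters and weights to be matched are those of $\bL^F/Z_\bL$ above $\prod_iX_i$ and $\prod_iY_i$. By (T1), (T2) and Lemma~\ref{lem:lift}(a), it is enough to match $X_i$ with $Y_i$.

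We drop the index $i$, and now write $\tH=\GL_n(\eps q)$ for this factor. If $n=1$, then $\bar K=1$. If $n=2$, then $\bar K=\PGL_2(q)$ and we may take $\eps=1$. Put $\bar A=(\tH\rtimes\cB)/\Z(\tH)_2$; then $\C_{\bar A}(\bar K)$ has odd order. Let $X'$ be the set of Brauer characters of $\bar K$ above those of Definition~\ref{def:C}(1)(i) or (2). Theorem~\ref{thm:simple} and Lemma~\ref{lem:lift}(b) give an $\bar A$-matching $X'\to Y$. We claim that there is an equivariant bijection $X\to X'$ under which corresponding characters are related by $\approx$.

If $4\mid q-\eps$, then $X$ consists of the $\chi_\mu$ with $\mu$ a hook, in the blocks $b$ of Lemma~\ref{lem:exchange} \cite[Lemma~5.3, Rem.~5.4]{FMZ}. Both $X$ and $X'$ have $m$ members in $b$, all fixed by $\bar A_b$. So the claim follows from Lemma~\ref{lem:exchange}(b).

If $4\mid q+\eps$, then $\Z^\circ(\C(s))_{\phi_e}=1$ exactly when all elementary divisors of $s$ have odd degree. For such $s$ all $\tchi_{s,\mu}$ are $e$-JGC, by \cite[Prop.~3.12(b)]{FMZ}. The characters $\tchi_{s,\mu}$ and $\tth_{s,\mu}$ have equally many constituents on $K$. By unitriangularity, each constituent of $\tth_{s,\mu}$ occurs exactly once in the reduction of $\tchi_{s,\mu}$. This pairs the constituents equivariantly, and Lemma~\ref{lem:approx}(a) proves the claim.

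Finally, let $\chi\in X$. Its restriction $\chi_0$ to $H$ is irreducible, and $\chi$ is the only extension of $\chi_0$ below $\cE(\tH,2')$. So $\chi$ and $\chi_0$ have the same stabilizer. By \cite[Thm.~4.1]{CS17} we may assume, after conjugation, that this stabilizer is $\tH_\chi\rtimes\cB_\chi$ and that $\chi_0$ extends to $H\rtimes\cB_\chi$. Together with $\chi$, this extension defines an extension of $\chi$ to $K\rtimes\cB_\chi$, which has odd index in the stabilizer. Now Lemma~\ref{lem:approx}(c) shows that $X\to Y$ is an ordinary matching.

\subsubsection*{The groups ${}^3\ty D_4(q)$, $\ell=3$}
A proper $\bL$ has only components of type $\ty A_1$. Its $e$-JGC characters in $\cE(\bL^F,3')$ are therefore $e$-Jordan-cuspidal \cite[Lemma~3.13]{FMZ}. By their degrees they are the members $\la$ of $\dz(\bL^F/Z_\bL)$. We match $\la$ with $(Z_\bL,\la)$.

Now let $\bL=\bG$. By Lemma~\ref{lem:list}, the weights of a block are either all cuspidal or all non-cuspidal; we name the block accordingly. We claim that $\chi\in\cE(\bG^F,3')$ is $e$-JGC exactly when its block is cuspidal. Let $\chi\in\cE(\bG^F,s)$. The groups $\C^\circ_{\bG^*}(s)$ are listed in \cite{DM87}. For $s\ne1$ they have only components of type $\ty A$, so $\cE(\bG^F,s)$ is partitioned into $e$-Harish-Chandra series in the same way as the unipotent characters of the centralizer.

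Suppose first that the centralizer has a component ${}^3\ty D_4(q)$, or $\ty A_2(\eps q)$ with $3\mid q-\eps$. Then its connected center has no $\phi_e$-part. All its unipotent characters are $e$-cuspidal or lie in the principal $3e$-series, so they are $e$-GC \cite[Props.~3.12, 3.14]{FMZ}. The only proper $e$-Jordan-cuspidal pair in the series has relative Weyl group of order $12$ or $6$. By Lemma~\ref{lem:list}, all blocks in $\cE_3(\bG^F,s)$ are cuspidal.

Otherwise $e$-JGC means $e$-Jordan-cuspidal \cite[Lemma~3.13]{FMZ}, and all relative Weyl groups $W$ in the series are $3'$-groups. Each proper pair $(\bL,\la)$ then gives a non-cuspidal block $b$, and all non-cuspidal blocks arise in this way. The block $b$ contains the $|\Irr(W)|$ characters above $(\bL,\la)$. Since $\Irr(b)\cap\cE(\bG^F,3')$ is a basic set \cite[Thm.~14.4]{CE04}, its size is $|\IBr(b)|=|\Alp(b)|\le|\Irr(W)|$. So it contains no other characters, and the claim follows.

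By (T1) we may replace $A$ by $\bG^F\rtimes\cB$, where $\cB$ is cyclic. For a cuspidal block $b$, the basic set and $\IBr(b)$ afford the same permutation character of $\cB_b$. Hence they are isomorphic $\cB_b$-sets. All characters extend to their stabilizers, so corresponding characters are related by $\approx$, by Lemma~\ref{lem:approx}(b) with $J=N$. Theorem~\ref{thm:simple} and Lemma~\ref{lem:approx}(c) now give the required matching. \qed

\subsection{The proof that (ii) implies (i)}
Here we use the theorem of \cite{OAI} that $|\IBr(B)|=|\Alp(B)|$ for every block $B$ of every finite group.

\subsubsection*{Primes dividing $|\Z(\bG)^F|$}
Let $K/\bG^F=(\widetilde\bG^F/\bG^F)_\ell$. We first show that $K$ fixes all classes of generic weights. Given $(\bT_\bL,\eta)$ with $\eta$ above $\la$, the group $K$ is generated by $\bG^F$ and $\ell$-elements $x$ of the Levi subgroup $\widetilde\bL^F$. Such an $x$ fixes $\la$, because the component group of the centralizer of a semisimple $\ell'$-element has $\ell'$-order. It centralizes $W=\N_{\bG^F}(\bL)_\la/\bL^F$. So it acts on the characters of $\N_{\bG^F}(\bL)_\la$ above $\la$ by tensoring with a linear character of $W$ of $\ell$-power order. This fixes those of relative defect zero, which vanish over the $\ell$-singular elements of $W$. The case $\bL=\bG$ of the argument for $\la$ also shows that $K$ fixes all blocks, since each block meets $\cE(\bG^F,\ell')$.

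If $\ell$ divides $|\Z(\bG)^F|$, then $K$ acts non-trivially on the classes of regular unipotent elements. So $K$ has fewer $\ell$-regular classes than $\bG^F$, and $|\Alp(K)|<|\Alp(\bG^F)|$. By \S\ref{ss:triples}, $K$ then acts non-trivially on $\Alp(\bG^F)$. Thus (ii) fails.

\subsubsection*{The remaining bad primes}
Up to Ennola duality, the cases where $\ell$ is bad and prime to $|\Z(\bG)^F|$ are those in Table~\ref{tab}. Let $w$ and $l$ be the numbers of classes of generic weights and of Brauer characters in the unipotent blocks. It suffices to show that $w\ne l$. The values of $l$ are known; see \cite[\S6.6]{GH97}, \cite[Tab.~3]{MR17} and \cite{Sch16}.

Unipotent characters extend to their stabilizers in $\N_{\bG^F}(\bL)$, by \cite[Thm.~2.4]{Ma08}. Hence
\[w=\sum_{(\bL,\la)}|\dz(W_{\bG^F}(\bL,\la))|,\]
summed over the classes of unipotent $e$-GC pairs. The table lists the contributions according to the type of $\bL$, with $\bT$ denoting a torus. They are read off from the unipotent degrees \cite[\S13]{Ca85} and the $d$-Harish-Chandra series \cite{BMM93}, as follows.

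\begin{table}[ht]
\caption{Generic weights in unipotent blocks at bad primes}\label{tab}
\footnotesize
\[\begin{array}{l|c|l|r|r}
\bG^F&(\ell,e)&\text{contributions}&w&l\\\hline
\ty G_2&(2,1)&\bG:6+2&8&9\\
{}^3\ty D_4&(2,1)&\bG:6&6&7\\
\ty F_4&(2,1)&\bG:25+5&\ge30&28\\
\ty E_6&(2,1)&\bG:2,\ \ty D_5:16,\ \ty D_4:8,\ \ty A_1:2&\ge28&27\\
{}^2\ty E_6&(2,1)&\bG:25+3&\ge28&27\\
\ty E_8&(2,1)&\bG:112+25&\ge137&131\\\hline
\ty G_2&(3,1)&\bG:6+1&7&8\\
\ty F_4&(3,1)&\bG:21+4,\ \ty B_2:5,\ \bT:4&34&35\\
{}^2\ty E_6&(3,1)&\bG:21,\ {}^2\ty A_5:2,\ \bT:4&27&28\\
\ty E_7&(3,1)&\bG:2,\ \ty E_6:2\cdot27,\ \ty D_4:4,\ \ty A_2:3\cdot4,\ \bT:2&\ge74&72\\
\ty E_8&(3,1)&\bG:102+21+6,\ \ty E_7:4,\ \ty D_4:4,\ \ty A_2:3\cdot4,\ \bT:4&\ge153&150\\\hline
\ty E_8&(5,1)&\bG:45+8,\ \ty E_7:4,\ \ty E_6:12,\ \ty D_4:25,\ \ty A_4:5\cdot4,\ \bT:47&161&162\\
\ty E_8&(5,4)&\bG:20+38,\ \ty D_4:4\cdot16,\ \bT:39&161&162
\end{array}\]
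\end{table}

\emph{Odd $\ell$.} The $e$-GC characters that are not $e$-cuspidal are given by \cite[Prop.~3.12, Lemma~3.13, Tab.~1]{FMZ}. The entry for $\bL=\bG$ counts the principal $e\ell$-series, followed by the $e$-cuspidal characters outside it. There are two exceptions. For $\ty E_7$ it counts only the two cuspidal characters. For $\ty E_8$ with $\ell=3$, the summand $21$ is the $3$-series above ${}^3\ty D_4[-1]$, and $6$ counts cuspidal characters of defect zero.

The Levi subgroup $\ty E_6$ of $\ty E_7$ has at least $24+3$ characters that are $e$-GC, and its relative Weyl group has order $2$. A Levi subgroup $\ty A_{\ell-1}$ has $\ell$ such characters. Its relative Weyl group is $C_2\times\mathfrak S_6$, $C_2\times W(\ty E_6)$ or $C_2\times\mathfrak S_5$ in the three rows where it is listed, and each of these has four characters of defect zero. In $\ty F_4$ and ${}^2\ty E_6$, the Levi subgroups of type $\ty A_2$ contribute nothing, since their relative Weyl groups have a normal subgroup of order $3$. All other entries come from $e$-cuspidal pairs.

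\emph{The prime $\ell=2$.} Except for $\ty E_6$, the first summand is the principal $2$-series. For $\ty G_2$ and ${}^3\ty D_4$, the only further $e$-GC characters are the two $E$-cuspidal characters of $\ty G_2$. Proper Levi subgroups of these two groups contribute nothing, as their relative Weyl groups have a central involution.

For $\ty F_4$, ${}^2\ty E_6$ and $\ty E_8$, the second summand is the $2$-series above the $2$-cuspidal character of $\ty B_2$ or $\ty D_4$. That character lies in the principal $4$-series of $\ty B_2$ or $\ty D_4$. So its whole $2$-series occurs in $\R_\bT^\bG(1)$ for a torus $\bT$ of order $\phi_2^i\phi_4^j$.

In $\ty E_6$, the two cuspidal characters are $E$-cuspidal. The Levi subgroup $\ty D_5$ has trivial relative Weyl group. Its Deligne--Lusztig character for a torus of order $\phi_2^3\phi_4$ has $16$ constituents, corresponding to the characters of $W(\ty B_4)$ that do not vanish on a sign change. All unipotent characters of $\ty D_4$ are $e$-GC, and the eight fixed by triality each contribute the character of defect zero of $\mathfrak S_3$. The two unipotent characters of $\ty A_1$ each contribute the character of defect zero of $\mathfrak S_6$.

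In every row $w\ne l$, so (ii) fails. This completes the proof of Theorem~\ref{thm:range}. \qed

\end{document}
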